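\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Minimax Signal Detection in Sparse Additive Regression with\\ Multiple Kernels, Soft Sparsity, and Dependent Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal and Gao found the minimax rate for detecting an additive signal in Gaussian white noise when at most $s$ components are active, all lie in one reproducing kernel Hilbert space, and the design is uniform. We extend their theorem in two steps. In white noise, we determine the nonasymptotic rate with a different kernel for each component, an arbitrary separable sparsity constraint, and dependent covariates. We then determine the rate in the regression model with $n$ random design points, for arbitrary bounded kernels and with no relation imposed between $n$, the dimension, and the sparsity. For well-spread eigenfunctions, the squared regression rate is the smaller of $n^{-1/2}$ and the squared white noise rate. In general it is not a function of the eigenvalues: two kernels with the same spectrum can have rates differing by a power of $n$. The design conditions cover independent covariates and all well-conditioned Gaussian copulas.
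\end{abstract}

\section{Introduction}

An additive regression function $f(x)=\sum_{j=1}^p f_j(x_j)$ lets every covariate act nonlinearly while keeping the components univariate \cite{HT}. When $p$ is large, one also asks that few components matter. Estimation under such constraints is well understood, both for exact sparsity \cite{RWY} and for $\ell_q$ sparsity \cite{YZ}. This paper concerns the detection problem
\[
H_0: f=0 \qquad\text{against}\qquad H_1: f\in\F,\ \|f\|\ge\varepsilon ,
\]
where $\F$ is a class of sparse additive functions and $\|\cdot\|$ is the norm of $L^2(Q)$ for a known design distribution $Q$ on $[0,1]^p$. We treat two models. In the \emph{white noise model} one observes
\begin{equation}\label{wn}
Y(g)=\ip fg+n^{-1/2}\,\mathbb W(g),\qquad g\in L^2(Q),
\end{equation}
where $\mathbb W$ is an isonormal Gaussian process. In the \emph{regression model} one observes $n$ independent pairs
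\begin{equation}\label{reg}
(X_i,Y_i),\qquad Y_i=f(X_i)+\xi_i,\qquad X_i\sim Q,\quad \xi_i\sim N(0,1)\text{ independent of }X_i .
\end{equation}

Ingster and Lepski \cite{IL} and Gayraud and Ingster \cite{GI} studied detection in white noise with Sobolev components. The closest work is that of Kotekal and Gao \cite{KG}, who build on \cite{Bar,CCT}. They take $Q$ uniform in \eqref{wn} and allow at most $s$ nonzero components, all in the unit ball of one reproducing kernel Hilbert space (RKHS) with eigenvalues $1=\mu_1\ge\mu_2\ge\cdots$. Their main theorem states, in an equivalent form, that the squared minimax separation rate is
\begin{equation}\label{KG}
s\max_{\nu\in\mathbb N}\Big\{\mu_\nu\wedge\frac{\sqrt{\nu L}+L}{n}\Big\},\qquad L=\log\Big(1+\frac p{s^2}\Big).
\end{equation}
Their Section 5.3 leaves open the cases of multiple kernels, of $\ell_q$ sparsity, and of the regression model with dependent covariates.

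Related results cover parts of this territory. Chhor, Mukherjee and Sen \cite{CMS} handle sparse scalar means with unequal variances. Zheng and Wang \cite{ZW} compare the difficulty of any compact Gaussian shift problem with a second moment minimized over all priors; that minimization must still be solved for each class, and \eqref{reg} is not a Gaussian shift. For random designs, Ingster and Sapatinas \cite{ISa} treat ellipsoids in the Fourier basis. In sparse linear regression, Ingster, Tsybakov and Verzelen \cite{ITV} found that the squared rate is capped at $n^{-1/2}$. Carpentier et al.\ \cite{CCCTW} gave a nonasymptotic lower bound and matched it for independent Gaussian covariates when $p<n$.

We answer the three questions of \cite{KG} together. First, we obtain the rate $\psi$ in \eqref{wn} for arbitrary kernels, any separable constraint on the component norms, and dependent covariates (Theorems \ref{wnlow} and \ref{wnup}). Formula \eqref{KG} is a special case.

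Second, we show that the squared rate in \eqref{reg} is $n^{-1/2}\wedge\psi^2$ when the eigenfunctions satisfy a fourth moment condition. The proof does not use asymptotic equivalence, and $p$ and $s$ are unrestricted.

Third, we remove the condition on the eigenfunctions. The formula $n^{-1/2}\wedge\psi^2$ then becomes false, even for the class and design of \cite{KG}. Theorems \ref{reglow} and \ref{regup} give the correct rate for all bounded kernels.

\subsection{Notation}
We write $[p]=\{1,\dots,p\}$ and $\log_+x=0\vee\log x$. The symbols $\ip\cdot\cdot$, $\|\cdot\|$ and $\|\cdot\|_4$ refer to $Q$, and $|\cdot|$ is the Euclidean norm. A function of $x_j$ is also regarded as a function on $[0,1]^p$. A prime on a random object denotes an independent copy. For symmetric matrices or kernels, $k\preceq\tilde k$ means that $\tilde k-k$ is positive semidefinite. Constants in $\lesssim$ and $\asymp$ depend only on the quantities named in the result being stated or proved.

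\subsection{Setup}

\subsubsection{Kernels}
Let $Q_j$ be the $j$th marginal of $Q$. Let $\HH_j$ be an RKHS of $Q_j$-centered functions with a continuous kernel $K_j$, and let $\kappa\ge1$ satisfy $K_j(x,x)\le\kappa^2$ for all $j,x$. Denote the eigenvalues of $K_j$ in $L^2(Q_j)$ by $\mu_{1,j}\ge\mu_{2,j}\ge\cdots\ge0$. The positive ones have orthonormal eigenfunctions $\phi_{k,j}$, and the functions $\sqrt{\mu_{k,j}}\,\phi_{k,j}$ are orthonormal in $\HH_j$. Let $\Pi_{\nu,j}$ be the orthogonal projection in $L^2(Q)$ onto the span of $\phi_{1,j},\dots,\phi_{\nu,j}$. For $g\in\HH_j$ we have the standard bounds
\begin{equation}\label{rkhs}
\|g\|_\infty\le\kappa\|g\|_{\HH_j},\qquad
\|g-\Pi_{\nu,j}g\|^2\le\mu_{\nu+1,j}\|g\|_{\HH_j}^2,\qquad
\sum_{k\le\nu}\phi_{k,j}^2\le\frac{\kappa^2}{\mu_{\nu,j}} .
\end{equation}

\subsubsection{Parameter space}
Fix nondecreasing \emph{cost functions} $c_j:[0,1]\to[0,1]$ with $c_j(0)=0$, and put
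\[
\RR=\Big\{r\in[0,1]^p:\sum_jc_j(r_j)\le1\Big\},\qquad
\F=\Big\{\sum_jf_j: f_j\in\HH_j,\ (\|f_j\|_{\HH_j})_{j\le p}\in\RR\Big\}.
\]
The class of \cite{KG} has $c_j(r)=\1\{r>0\}/s$. The choice $c_j(r)=r^q$ gives an $\ell_q$ ball, and other radii are obtained by rescaling the kernels. Weighted constraints are also included. We assume that $\Delta:=\sup_{f\in\F}\sum_j\|f_j\|^2$ is positive.

\subsubsection{Design}
Let $\Lambda\ge1$. In the following conditions, $g=\sum_jg_j(x_j)$ ranges over sums of centered functions, square integrable in (D1) and bounded in (D2) and (D3).
\begin{itemize}
\item[(D1)] $\Lambda^{-1}\sum_j\|g_j\|^2\le\|g\|^2\le\Lambda\sum_j\|g_j\|^2$.
\item[(D2)] $\int g^4\1\{|g|>\Lambda\}\,dQ\le\Lambda\|g\|^6$ whenever $\max_j\|g_j\|_\infty\le1$.
\item[(D3)] $\sum_j\|g_j\|_4^4\le\Lambda\|g\|_4^4$.
\end{itemize}
Condition (D1) is the usual eigenvalue condition for additive models; see \cite{GZ}. It is the only condition needed in white noise and for the lower bounds.

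\begin{proposition}\label{design}
If $Q$ is a product measure, then (D1) holds with $\Lambda=1$, and (D1)--(D3) hold with a universal $\Lambda$. Suppose $X_j=T_j(\zeta_j)$ for measurable maps $T_j$ and $\zeta\sim N(0,\Sigma)$, where $\Sigma$ has unit diagonal and $aI\preceq\Sigma\preceq bI$ with $a>0$. Then (D1)--(D3) hold with $\Lambda$ depending only on $a$ and $b$.
\end{proposition}

\subsubsection{Problem}
With the infimum taken over possibly randomized tests, and with $\sup\emptyset=0$, let
\[
R(\varepsilon)=\inf_\varphi\Big\{P_0\{\varphi=1\}+\sup_{f\in\F,\ \|f\|\ge\varepsilon}P_f\{\varphi=0\}\Big\}.
\]
\begin{definition}
A quantity $\rho$ is a \emph{lower rate} if for each $\eta\in(0,1)$ there is $c_\eta>0$ with $R(c_\eta\rho)\ge1-\eta$. It is an \emph{upper rate} if for each $\eta$ there is $C_\eta$ with $R(C_\eta\rho)\le\eta$. It is the \emph{minimax separation rate} if it is both. The constants may depend only on $\eta$ and on the parameters listed in each theorem.
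\end{definition}

\section{Minimax rates in white noise}

\subsection{Preliminaries}
Put $t(\nu,L)=\sqrt{\nu L}+L$. For $r\in[0,1]$, $L\ge0$ and $V>0$, define
\[
\Gamma_j(r,L)=\max_{\nu\in\mathbb N}\Big\{r^2\mu_{\nu,j}\wedge\frac{t(\nu,L)}n\Big\},\qquad
b_j(r,V)=\max_{\nu\in\mathbb N}\Big\{r^2\mu_{\nu,j}\wedge\frac{t(\nu,\log_+(\nu/V))}n\Big\}.
\]
The rate has two forms. The first is
\begin{equation}\label{psi}
\psi^2=\sup\Big\{\sum_j\pi_j\Gamma_j(r_j,L_j):\ \sum_j\pi_jc_j(r_j)\le1,\ \sum_j\pi_j^2(e^{L_j}-1)\le1\Big\},
\end{equation}
where $\pi,r\in[0,1]^p$ and $L\in[0,\infty)^p$. Here $\pi_j$ is the probability that a prior activates component $j$. The two constraints keep the prior sparse and close to the null. The second form balances noise against bias:
\begin{equation}\label{tau}
\tau^2=\inf_{V\in(0,\infty)^p}\Big\{\frac1n\Big(\sum_jV_j\Big)^{1/2}+\sup_{r\in\RR}\sum_jb_j(r_j,V_j)\Big\}.
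\end{equation}
Here $V_j$ is the number of coefficients of component $j$ that a test can afford to retain on average under the null.

\begin{lemma}\label{dual}
For any nonincreasing sequences $(\mu_{\nu,j})_\nu$ tending to zero, $\psi\asymp\tau$ with universal constants. Moreover, whenever $0<\rho^2<\tau^2/6$, there are $\pi_j,r_j\in[0,1]$, $\nu_j\in\mathbb N$ and $L_j,\gamma_j\ge0$ such that
\begin{gather}
n\gamma_j=t(\nu_j,L_j),\qquad \gamma_j\le r_j^2\mu_{\nu_j,j}\wedge6\rho^2,\qquad \sum_j\pi_j\gamma_j=\rho^2,\label{prof1}\\
\sum_j\pi_jc_j(r_j)\le\tfrac12,\qquad \sum_j\pi_j^2(e^{L_j}-1)\le\tfrac12 ,\label{prof2}
\end{gather}
and $\gamma_j>0$ whenever $\pi_j>0$.
\end{lemma}

\subsection{Lower bound}
\begin{theorem}\label{wnlow}
Under (D1), $\psi$ is a lower rate in model \eqref{wn}, with constants depending only on $\eta$ and $\Lambda$.
\end{theorem}
The prior activates component $j$ with probability $\pi_j$ and gives it random signs on its first $\nu_j$ coefficients. Product priors of this kind are classical \cite{ISu}, and unequal activation probabilities appear in \cite{CMS}. Lemma \ref{dual} shows that one radius and one truncation level per component suffice, whatever the costs.

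\subsection{Upper bound}\label{sec:test}
Adding and subtracting auxiliary white noises, with signs taken from a $4\times4$ Hadamard matrix, turns \eqref{wn} into four independent copies $Y^{(l)}$ with $n$ replaced by $m=n/4$. Put $Z^{(l)}=\sqrt m\,Y^{(l)}$.

Choose $V$ for which the expression in \eqref{tau} is at most $\tau^2+1/n$, and write $t_j(\nu)=t(\nu,\log_+(\nu/V_j))$. Let $d_j(r)$ be the largest $\nu$ with $nr^2\mu_{\nu,j}>t_j(\nu)$, or zero if there is none. Set
\[
\mathcal D_j=\{2^k\wedge d_j(1):k\ge0\}\cap(eV_j,\infty),\qquad
W_{\nu,j}=\sum_{k\le\nu}Z^{(1)}(\phi_{k,j})Z^{(2)}(\phi_{k,j}).
\]
The first stage selects a truncation level for each component,
\[
\hat d_j=\max\Big(\big\{\lfloor eV_j\rfloor\wedge d_j(1)\big\}\cup\big\{\nu\in\mathcal D_j:W_{\nu,j}>A_0t_j(\nu)\big\}\Big).
\]
The \emph{two-stage test} rejects when
\begin{equation}\label{test}
\sum_j\hat d_j>A\sum_jV_j\qquad\text{or}\qquad
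W:=\sum_j\sum_{k\le\hat d_j}Z^{(3)}(\phi_{k,j})Z^{(4)}(\phi_{k,j})>A\Big(\sum_jV_j\Big)^{1/2}.
\end{equation}
The constants $A_0,A\ge1$ are chosen in the proof. The thresholds resemble those used by Cai and Low \cite{CL} for quadratic functionals. Because the data are split, the first stage enters the analysis only through first moments. This is why dependence between covariates causes no difficulty.

\begin{theorem}\label{wnup}
Under (D1), $\psi$ is an upper rate in model \eqref{wn}, with constants depending only on $\eta$ and $\Lambda$. Hence $\psi$ is the minimax separation rate.
\end{theorem}

\subsection{Special cases}\label{sec:cases}
The following formulas are verified in Appendix \ref{app:cases}.

\subsubsection{A common kernel}
If the eigenvalues and costs do not depend on $j$, then
\begin{equation}\label{common}
\psi^2\asymp\sup\big\{k\,\Gamma\big(r,\log(1+p/k^2)\big):\ k\in[p],\ r\in[0,1],\ kc(r)\le1\big\}.
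\end{equation}
Thus any common sparsity constraint is as hard as its hardest exactly sparse subproblem. For $c(r)=\1\{r>0\}/s$ with $s\in[p]$, this is \eqref{KG}.

\subsubsection{Soft sparsity}
Let $\mu_\nu\asymp\nu^{-2\alpha}$ and $c(r)=r^q$ with $0<q<2$. Put $\beta=4\alpha/(4\alpha+1)$. If $\log(ep)\le n$, then
\begin{equation}\label{soft}
\psi^2\asymp\Big(\frac{\sqrt{\log(ep)}}n\Big)^{\beta}+
\begin{cases}
p^{\frac12-\frac{1-\beta}q}\,n^{-\beta},&p\le n^q,\\[2pt]
\big(\log(ep/n^q)/n\big)^{1-q/2},&p>n^q,
\end{cases}
\end{equation}
with constants depending on $q$, $\alpha$ and the constants in the eigenvalue decay. This is the testing counterpart of the estimation rate in \cite{YZ}.

\subsubsection{Unequal dimensions}
Let $K_j$ have $m_j\ge1$ eigenvalues equal to one and the rest zero, and allow $s$ active components. Let $x>0$ be the unique solution of
\begin{equation}\label{ranks}
\sum_jm_j\exp\{-\min(x,x^2/m_j)\}=s^2x^2 .
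\end{equation}
If $sx\le n$, then $\psi^2\asymp sx/n$.

\section{Minimax rates in regression}

\subsection{A first guess}
In \eqref{reg}, a signal raises the second moment of $Y$ by $\|f\|^2$. As in \cite{ITV}, this suggests the squared rate $n^{-1/2}\wedge\psi^2$. However, a signal also changes $E[Y^2\mid X=x]$, by $f(x)^2$, and random signs do not hide this change. If the eigenfunctions concentrate on small sets, a test can look for excess variance on those sets. We show that this effect matters only for eigenvalues below $1/n$, and we quantify it.

\subsection{Preliminaries}
Let $\psi_\circ$ be \eqref{psi} computed with the truncated eigenvalues $\mu_{\nu,j}\1\{\mu_{\nu,j}\ge1/n\}$. Define
\begin{equation}\label{omega}
\omega^2=\sup\sum_jE\big(\|g_j\|^2\wedge n^{-1}\big).
\end{equation}
The supremum is over random elements $g_j$ of the unit balls of $\HH_j$, each taking finitely many values, such that
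\begin{equation}\label{omegac}
\sum_jEc_j(\|g_j\|_{\HH_j})\le1,\qquad
\sum_j\Big\{n^2E\ip{g_j}{g_j'}^2+nE\ip{g_j^2}{g_j'^2}\Big\}\le1 .
\end{equation}
If $G_j(x,y)=Eg_j(x)g_j(y)$, the term in braces is $n^2\iint G_j^2\,dQ_j\,dQ_j+n\int G_j(x,x)^2\,dQ_j$. So \eqref{omega} is a convex program over laws of univariate functions, and it involves $Q$ only through its marginals. The general rate is given by
\[
\varepsilon_{\rm reg}^2=n^{-1/2}\wedge(\psi_\circ^2+\omega^2).
\]
The first guess is correct under the following condition.
\begin{itemize}
\item[(F)] $\big\|\nu^{-1}\sum_{k\le\nu}\phi_{k,j}^2\big\|\le B$ for all $\nu,j$ with $0<\mu_{\nu,j}<1/n$.
\end{itemize}
It holds if the eigenfunctions are bounded in $L^4$, and in particular for the trigonometric basis under uniform marginals.

\subsection{Lower bound}
\begin{theorem}\label{reglow}
Under (D1), $\varepsilon_{\rm reg}$ is a lower rate in model \eqref{reg}, with constants depending only on $\eta,\Lambda,\kappa$. If (F) also holds, then $n^{-1/4}\wedge\psi$ is a lower rate, with constants depending also on $B$.
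\end{theorem}
The second moment of the likelihood ratio does not factor over components. We dominate it, in the positive semidefinite order, by an expression that does.

\subsection{Upper bound}
Three tests are combined. The \emph{energy test} of \cite{ITV} rejects for large $\sum_i(Y_i^2-1)$. The two-stage test \eqref{test} is run with
\begin{equation}\label{Zreg}
Z^{(l)}(g)=m^{-1/2}\sum_{i\in I_l}\operatorname{sign}(Y_i)\,g(X_i),
\end{equation}
where $I_1,\dots,I_4$ are disjoint sets of $m=\lfloor n/4\rfloor$ indices. The \emph{score test} rejects for large
\begin{equation}\label{score}
T_G=\sum_{i\ne i'}Y_iY_{i'}G(X_i,X_{i'})+\sum_i(Y_i^2-1)G(X_i,X_i).
\end{equation}
This is a variance component statistic as in \cite{GGH}. Its kernel $G$ is chosen to have nearly minimal norm in a convex hull, following the usual geometry of least favorable mixtures \cite{ISu,ZW}. The diagonal term in \eqref{score} detects localized excess variance.

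\begin{theorem}\label{regup}
Assume (D1) and (D2) in model \eqref{reg}, and let $n\ge n_0(\eta,\Lambda,\kappa)$. Then $n^{-1/4}\wedge\psi$ is an upper rate. If (D3) also holds, then $\varepsilon_{\rm reg}$ is an upper rate, and hence the minimax separation rate. The constants depend only on $\eta,\Lambda,\kappa$.
\end{theorem}

\subsection{Special cases}
\subsubsection{Exact sparsity with a common kernel}
\begin{corollary}\label{cor}
Let the eigenvalues be common with $\mu_1=1$, and let $c_j(r)=\1\{r>0\}/s$. Assume (D1), (D2) and $n\ge n_0$. If either $s\le\sqrt p$ or (F) holds, the squared minimax separation rate in \eqref{reg} is the minimum of $n^{-1/2}$ and \eqref{KG}.
\end{corollary}
Indeed, if $s\le\sqrt p$, the term $\nu=1$ of the maximum in \eqref{KG} is at least $1/n$. Truncating the eigenvalues then leaves \eqref{KG} unchanged, so $\psi_\circ\asymp\psi$.

\subsubsection{The spectrum does not determine the rate}
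Let $Q$ be uniform, and let $n=d^4$ and $p=s=d^3$ for a large integer $d$. Take $\mu_1=1$, $\mu_2=\dots=\mu_{d+1}=1/(nd)$, and all other eigenvalues zero. By \eqref{KG}, $\psi^2\asymp n^{-1/2}$ and $\psi_\circ^2\asymp\sqrt p/n=n^{-5/8}$.

With $\phi_k(x)=\sqrt2\cos(2\pi kx)$, condition (F) holds and the squared regression rate is $n^{-1/2}$.

Now take $\phi_1(x)=2\sin(4\pi x)\1\{x\ge1/2\}$. For $k\in[d]$, let $\phi_{k+1}$ be the restriction of $\sqrt{2nd}\sin(2\pi ndx)$ to $[\frac{k-1}{nd},\frac k{nd}]$. Both kernels are continuous, and $\kappa=2$ is valid for both. For the second kernel, Cauchy--Schwarz gives
\[
E\|g_j\|^2=E\ip{g_j}{\phi_1}^2+\int_0^{1/n}G_j(x,x)\,dx\le\Big(\iint G_j^2\Big)^{1/2}+\Big(\frac1n\int G_j(x,x)^2\,dx\Big)^{1/2}.
\]
Summing and using \eqref{omegac} yields $\omega^2\le\sqrt{2p}/n$. The squared regression rate is therefore $n^{-5/8}$.

\subsubsection{A tail condition on the design is needed}
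Let $U$ be uniform on $\{0,1\}^k$, let $p=s=2^k-1$, and let the $X_j$ be the nonzero linear forms in $U$ modulo 2. They are pairwise independent, so (D1) and (D3) hold with $\Lambda=1$. Take $K_j(x,y)=(1-2x)(1-2y)$ and $f=\delta n^{-1/2}\sum_j(1-2x_j)$ with $0<\delta<1$. Then $\|f\|^2=\delta^2p/n$, while $f=-\delta n^{-1/2}$ unless $U=0$. Hence $d_{TV}(P_f,P_0)\le n/(p+1)+\delta/2$. For $p\gg n$, signals of arbitrarily large norm are undetectable, so Theorem \ref{regup} fails without (D2).

\section{Discussion}
The rates are determined up to constant factors. We do not address sharp constants or adaptation to unknown kernels and costs. The energy and two-stage tests use $Q$ only through its marginals and $\Lambda$. The score test uses all of $Q$, and we make no claim about its computational cost. It is needed only when (F) fails, as is (D3). We do not know whether (D3) can be removed in that case.

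\section{Proofs}
We use two elementary facts.

\emph{Packing.} Numbers $a_j\in[0,1]$ can be divided into at most $2\sum_ja_j+1$ groups, each with sum at most one. To see this, start from singletons and merge two groups as long as both have sum at most $1/2$.

\emph{Small signals.} We have
\begin{equation}\label{small}
\psi^2\ge\Delta\wedge\frac{\log2}n,\qquad \Delta\wedge\frac1{2\kappa^2n}\le\omega^2\le3\Delta .
\end{equation}
For the first bound, fix $r\in\RR$ and take $\pi_j=1$ in \eqref{psi}, with $L_j$ proportional to $r_j^2\mu_{1,j}$ and $\sum_jL_j=\log 2$. For the second, any deterministic $f\in\F$ with $\sum_j\|f_j\|^2\le1/(2\kappa^2n)$ satisfies \eqref{omegac}. For the third, packing gives $\sum_j\|g_j\|^2\le(2\sum_jc_j(\|g_j\|_{\HH_j})+1)\Delta$.

Since $\|f\|^2\le\Lambda\Delta$ on $\F$, \eqref{small} has the following consequence. If some $f\in\F$ has $\|f\|^2>\Lambda\psi^2$, then $\psi^2\ge(\log2)/n$. The same holds for $\omega^2$, with lower bound $1/(2\kappa^2n)$. Thus additive terms $1/n$ in the upper bounds below are harmless.

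\subsection{Minimax upper bounds}
Write $w(f)=\sum_j(\|f_j\|^2\wedge n^{-1})$. Applying (D2) to $f/\kappa$ and to $f/(\kappa\vee\|f\|)$ gives, for $f\in\F$,
\begin{equation}\label{tail}
\int f^4\1\{|f|>\Lambda\kappa\}\,dQ\le\Lambda\|f\|^6,\qquad
\|f\|_4^4\le2\Lambda^2(\kappa^2\vee\|f\|^2)\|f\|^2 .
\end{equation}

\subsubsection{The two-stage test}
\begin{proposition}\label{two}
Fix $\eta$ and assume (D1). For suitable constants $A_0,A,C$, the test \eqref{test} has type I error at most $\eta$. Its type II error is at most $\eta$ at each $f\in\F$ in the following cases.
\begin{itemize}
\item[(a)] The model is \eqref{wn} and $\|f\|^2\ge C(\psi^2+1/n)$.
\item[(b)] The model is \eqref{reg}, (D2) holds, $n\ge4$, and $C(\psi^2+1/n)\le\|f\|^2\le1$.
\item[(c)] As in (b), but the test is built from the truncated eigenvalues and $C(\psi_\circ^2+w(f)+1/n)\le\|f\|^2\le1$.
\end{itemize}
The constants depend on $\eta,\Lambda$, and in (b) and (c) also on $\kappa$.
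\end{proposition}

\begin{proof}
Put $h=f$ in white noise. In regression put $h=2\Phi(f)-1$, where $\Phi$ is the standard normal distribution function. In both models $m\ge n/8$, the processes $Z^{(l)}$ are i.i.d.\ and linear, and
\[
EZ^{(l)}(g)=\sqrt m\ip hg,\qquad \Var Z^{(l)}(g)\le\|g\|^2 .
\]
Moreover,
\begin{equation}\label{hf}
\|h\|\le\|f\|,\qquad \ip hf\ge c_0\|f\|^2
\end{equation}
for a constant $c_0>0$. This is trivial in white noise. In regression, $|h|\le|f|$ and $hf\ge0$ pointwise, and $hf\gtrsim f^2$ on $\{|f|\le2\Lambda\kappa\}$. By \eqref{tail}, that set carries at least half of $\|f\|^2$ when $\|f\|\le1$.

We also use the following identity. If $U,U'$ are i.i.d.\ in $\mathbb R^d$ with mean $\theta$ and covariance $\Sigma\preceq\lambda I$, then $EU^\top U'=|\theta|^2$ and
\begin{equation}\label{var}
\Var(U^\top U')=2\theta^\top\Sigma\theta+\tr\Sigma^2\le2\lambda|\theta|^2+\lambda^2d .
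\end{equation}
It applies to $W_{\nu,j}$ with $\lambda=1$. By (D1), it applies to $W$ with $\lambda=\Lambda$, conditionally on the first stage.

\medskip\noindent\textbf{Type I error.}
Fix $\nu\in\mathcal D_j$ and put $\ell=\log(\nu/V_j)\ge1$. We claim that for a large constant $A_0$,
\begin{equation}\label{nulldev}
P_0\{W_{\nu,j}>A_0t_j(\nu)\}\le2e^{-2\ell}.
\end{equation}
Let $U=(Z^{(1)}(\phi_{k,j}))_{k\le\nu}$. In regression under the null, $U$ is a sum of i.i.d.\ centered vectors and has identity covariance. Since $\nu\le d_j(1)$, we have $n\mu_{\nu,j}>\ell$. By \eqref{rkhs}, each summand has length at most $\beta=\kappa\sqrt{8/\ell}$. Talagrand's inequality in the form of \cite{Bou} and Bernstein's inequality state that, for $x>0$ and a fixed unit vector $u$, each of
\[
|U|\le2\sqrt\nu+\sqrt{2x}+2\beta x,\qquad u^\top U\le\sqrt{2x}+\beta x
\]
holds with probability at least $1-e^{-x}$. In white noise they hold with $\beta=0$, by Gaussian concentration. Take $x=2\ell$. Apply the first bound to $U'=(Z^{(2)}(\phi_{k,j}))_{k\le\nu}$, and apply the second to $U$ conditionally on $U'$. This gives $W_{\nu,j}\lesssim\sqrt\ell(\sqrt\nu+\sqrt\ell)=t_j(\nu)$ with probability at least $1-2e^{-2\ell}$, which proves \eqref{nulldev}.

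Since $\sum_{\nu\in\mathcal D_j}1/\nu\le3/(eV_j)$, we obtain
\[
E_0\hat d_j\le eV_j+2\sum_{\nu\in\mathcal D_j}V_j^2/\nu\le5V_j .
\]
Markov's inequality handles the first event in \eqref{test}. On its complement, \eqref{var} and Chebyshev's inequality handle the second. The type I error is at most $(5+\Lambda^2)/A$, which is at most $\eta$ for large $A$.

\medskip\noindent\textbf{Type II error.}
Let $r_j=\|f_j\|_{\HH_j}$, $d_j=d_j(r_j)$ and $b_j=b_j(r_j,V_j)$. In case (c) these are computed from the truncated eigenvalues. By the choice of $V$ and Lemma \ref{dual},
\begin{equation}\label{budget}
\frac1n\Big(\sum_jV_j\Big)^{1/2}+\sum_jb_j\lesssim\|f\|^2/C .
\end{equation}
If $d_j\le eV_j$, put $\nu_j=d_j$; then $\hat d_j\ge\nu_j$ always. Otherwise let $\nu_j$ be the smallest element of $\mathcal D_j$ that is at least $d_j$. Then $\nu_j\le2d_j$, so $t_j(\nu_j)\le2t_j(d_j)\le2nb_j$. Define
\[
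S=\sum_j\|\Pi_{\hat d_j,j}h\|^2,\qquad
M=\sum_j\1\{\hat d_j<\nu_j\}\|\Pi_{\nu_j,j}h\|^2,\qquad
H=\sum_j\|f_j-\Pi_{\nu_j,j}f_j\|^2 .
\]

In cases (a) and (b), the $j$th term of $H$ is at most $r_j^2\mu_{d_j+1,j}\le b_j$. In case (c) the same holds if $\mu_{d_j+1,j}\ge1/n$. Otherwise that term is at most $\|f_j\|^2\wedge n^{-1}$. Hence $H\lesssim\|f\|^2/C$ in all cases.

To bound $M$, take $j$ with $d_j>eV_j$. Write $a=m\|\Pi_{\nu_j,j}h\|^2=E_fW_{\nu_j,j}$ and $t=t_j(\nu_j)\ge\sqrt{\nu_j}\ge1$. The event $\hat d_j<\nu_j$ implies $W_{\nu_j,j}\le A_0t$. If $a>2A_0t$, then \eqref{var} gives
\[
aP_f\{W_{\nu_j,j}\le A_0t\}\le4(2a+\nu_j)/a\le10t .
\]
If $a\le2A_0t$, the left side is at most $2A_0t$. Thus $E_fM\lesssim\sum_jb_j\lesssim\|f\|^2/C$.

Now split each $f_j$ at the levels $\hat d_j$ and $\hat d_j\vee\nu_j$. Cauchy--Schwarz, (D1) and \eqref{hf} give
\[
c_0\|f\|^2\le\ip hf\le\Big(\sum_j\|f_j\|^2\Big)^{1/2}(\sqrt S+\sqrt M)+\|h\|\sqrt{\Lambda H}
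\le\sqrt\Lambda\,\|f\|\,(\sqrt S+\sqrt M+\sqrt H).
\]
For large $C$, Markov's inequality applied to $M$ shows that $S\ge c_0^2\|f\|^2/(4\Lambda)$ with probability at least $1-\eta/2$. On this event, \eqref{budget} and $n\|f\|^2\ge C$ give $mS\gtrsim C\{1+(\sum_jV_j)^{1/2}\}$.

Condition on the first stage. If $\sum_j\hat d_j>A\sum_jV_j$, the test rejects. Otherwise $W$ has mean $mS$ and variance at most $2\Lambda mS+\Lambda^2A\sum_jV_j$. For large $C$, Chebyshev's inequality shows that the test rejects with conditional probability at least $1-\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wnup}]
Combine Proposition \ref{two}(a), at level $\eta/2$, with the consequence of \eqref{small}.
\end{proof}

\subsubsection{The score test}
\begin{proposition}\label{scoreprop}
Assume (D1)--(D3) in model \eqref{reg}, and fix $\eta$ and $A_1\ge1$. There are $A_2$ and $n_0$, depending only on $\eta,A_1,\Lambda,\kappa$, such that for $n\ge n_0$ some test has both errors at most $\eta$ against
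\[
\mathcal U=\{f\in\F:\ \|f\|^2\le A_1n^{-1/2},\ w(f)\ge A_2\omega^2\}.
\]
\end{proposition}

\begin{proof}
Assume that $\mathcal U\ne\emptyset$, $n\ge2$ and $A_2>1$. For bounded kernels on $[0,1]^p$ define
\[
[G,\tilde G]=n(n-1)\iint G\tilde G\,dQ\,dQ+n\int G(x,x)\tilde G(x,x)\,dQ,\qquad N(G)^2=[G,G].
\]
Let $\mathcal K$ be the convex hull of the kernels $f\otimes f:(x,y)\mapsto f(x)f(y)$, $f\in\mathcal U$.

\medskip\noindent\textbf{Step 1: every element of $\mathcal K$ has large norm.}
Let $G=\sum_a\lambda_af^a\otimes f^a$ be a finite convex combination, and put $G_j=\sum_a\lambda_af_j^a\otimes f_j^a$. Let $M$ and $M_j$ be the Gram matrices of the families $(\sqrt{\lambda_a}f^a)_a$ and $(\sqrt{\lambda_a}f_j^a)_a$. By (D1), $\sum_jM_j\preceq\Lambda M$. All these matrices are positive semidefinite, so
\[
\sum_j\iint G_j^2=\sum_j\tr M_j^2\le\tr\Big[\Big(\sum_jM_j\Big)^2\Big]\le\Lambda^2\tr M^2=\Lambda^2\iint G^2 .
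\]
Next apply (D3) to $\sum_a\sqrt{\lambda_a}\zeta_af^a$, with $\zeta_a$ independent standard normal, and take expectations. This gives $\sum_j\int G_j(x,x)^2\le\Lambda\int G(x,x)^2$. Hence
\[
u^2:=\sum_j\Big\{n^2\iint G_j^2+n\int G_j(x,x)^2\Big\}\le2\Lambda^2N(G)^2 .
\]
Let $g_j=f_j^a/\sqrt{u\vee1}$ with probability $\lambda_a$. These random functions satisfy \eqref{omegac}, so $\omega^2\ge A_2\omega^2/(u\vee1)$. Since $0<\omega<\infty$, we get $u\ge A_2$ and $N(G)\ge A_2/(\sqrt2\Lambda)$.

\medskip\noindent\textbf{Step 2: choice of the kernel.}
The set $\mathcal K$ has finite $N$-diameter $\delta_0$. Choose $G\in\mathcal K$ with $N(G)^2\le\inf_{\mathcal K}N^2+\epsilon^2$, where $0<\epsilon<1$, and write $N=N(G)$. For $f\in\mathcal U$, comparison with $G+\epsilon(f\otimes f-G)\in\mathcal K$ gives $[G,f\otimes f]\ge N^2-\epsilon(1+\delta_0^2)/2$. For small $\epsilon$, therefore,
\begin{equation}\label{cert}
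[G,f\otimes f]\ge N^2/2\qquad\text{for all }f\in\mathcal U .
\end{equation}
We reject when $T_G>N^2/8$. Under the null, $T_G$ has mean zero and variance $2N^2$. The type I error is at most $128/N^2$.

\medskip\noindent\textbf{Step 3: power.}
Fix $f\in\mathcal U$ and let $\bar f=f\1\{|f|\le\Lambda\kappa\}$. By \eqref{tail},
\[
d_{TV}(P_f,P_{\bar f})\le nQ\{|f|>\Lambda\kappa\}\le\Lambda A_1^3n^{-1/2},
\]
which is at most $\eta/2$ for $n\ge n_0$. Also by \eqref{tail},
\[
N(f\otimes f-\bar f\otimes\bar f)^2\le4n^2\|f\|^2\|f-\bar f\|^2+n\|f-\bar f\|_4^4\le5\Lambda A_1^4 .
\]
For large $A_2$, Step 1 and \eqref{cert} thus give $\theta:=E_{\bar f}T_G=[G,\bar f\otimes\bar f]\ge N^2/4$.

Under $P_{\bar f}$, $E[Y^4\mid X]$ is bounded by a constant, so the second sum in \eqref{score} has variance $\lesssim N^2$. Let $G\bar f$ denote the action of the integral operator with kernel $G$. Hoeffding's variance formula for $U$-statistics bounds the variance of the first sum by a constant times
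\[
n^2\iint G^2+n^3\|G\bar f\|^2\le2N^2+n\Big(\iint G^2\Big)^{1/2}n^2\ip{\bar f}{G\bar f}\lesssim N^2+N\theta .
\]
Here we used that $G$ is positive semidefinite. Chebyshev's inequality gives $P_{\bar f}\{T_G\le\theta/2\}\lesssim N^{-2}+N^{-1}$. Taking $A_2$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regup}]
We run each test with both errors at most $\eta/4$ and reject when any of them rejects.

The energy statistic has mean zero and variance $2n$ under the null. Under $f\in\F$ it has mean $n\|f\|^2$ and, by \eqref{tail}, variance $\lesssim n(1+\|f\|^4)$. With threshold $\sqrt{8n/\eta}$, its type II error is therefore $\lesssim A_1^{-2}+n^{-1}$ whenever $\|f\|^2\ge A_1n^{-1/2}$ and $A_1$ is large. Fix such an $A_1$, and take $n_0\ge A_1^2$ large enough.

It remains to treat $f$ with $\|f\|^2<A_1n^{-1/2}\le1$. Let $C^2\ge A_1$ be large. If $\|f\|^2\ge C^2(n^{-1/2}\wedge\psi^2)$, then $\|f\|^2\ge C^2\psi^2$, and Proposition \ref{two}(b) applies in view of \eqref{small}. This proves the first claim.

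If $\|f\|\ge C\varepsilon_{\rm reg}$, then $\|f\|^2\ge C^2(\psi_\circ^2+\omega^2)$, and \eqref{small} gives $\omega^2\gtrsim1/n$. When $w(f)\ge A_2\omega^2$, Proposition \ref{scoreprop} applies. Otherwise $\psi_\circ^2+w(f)+1/n\lesssim\psi_\circ^2+\omega^2$, and Proposition \ref{two}(c) applies.
\end{proof}

\subsection{Minimax lower bounds}

\subsubsection{Reduction to univariate priors}
\begin{lemma}\label{prior}
Assume (D1). Let $g_1,\dots,g_p$ be independent, finitely valued random elements of the unit balls of $\HH_1,\dots,\HH_p$, with $\rho^2:=\sum_jE\|g_j\|^2>0$. Let $A\ge1$, and suppose that
\begin{itemize}
\item[(i)] $\sum_jEc_j(\|g_j\|_{\HH_j})\le1$, and $\|g_j\|^2\le A\rho^2$ for all $j$;
\item[(ii)] $\prod_jE\cosh(n\ip{g_j}{g_j'}/A)\le A$.
\end{itemize}
Then $\rho$ is a lower rate in \eqref{wn}, with constants depending on $\eta,\Lambda,A$. Suppose also that
\begin{itemize}
\item[(iii)] $n\rho^4\le1$ and $\prod_jE\exp(n\ip{g_j^2}{g_j'^2}/A)\le A$.
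\end{itemize}
Then $\rho$ is a lower rate in \eqref{reg}, with constants depending also on $\kappa$.
\end{lemma}

\begin{proof}
\textbf{The prior.}
Let $Z=\sum_j\|g_j\|^2$, so that $EZ^2\le2A\rho^4$. By the Paley--Zygmund and Markov inequalities, with probability at least $3/(32A)$ we have both $Z\ge\rho^2/2$ and $\sum_jc_j(\|g_j\|_{\HH_j})\le32A$. Apply packing to the costs, and let $J$ be a group that maximizes $\sum_{j\in J}\|g_j\|^2$. With independent Rademacher signs $\sigma_j$, put
\[
f_j=\sigma_j\1\{j\in J\}g_j,\qquad f=\sum_jf_j .
\]
Then $f\in\F$ always, and the event $\mathcal E_0=\{\|f\|^2\ge\rho^2/(130A\Lambda)\}$ has probability at least $3/(32A)$. Define the positive semidefinite kernels
\[
k_1(f,f')=n\sum_j\ip{f_j}{f_j'},\qquad k_2(f,f')=n\sum_j\ip{f_j^2}{f_j'^2}.
\]
Averaging over the signs and using (ii) gives $Ee^{k_1/A}\le A$. Under (iii), also $Ee^{k_2/A}\le A$.

The prior will be the law of $\delta f$ given an event $\mathcal E\subset\mathcal E_0$ of probability at least $1/(16A)$, where $\delta\in(0,1)$ is a small constant. Write $E_{\mathcal E}$ for expectation over two independent copies of $f$ given $\mathcal E$. For nonnegative integrands, $E_{\mathcal E}\le(16A)^2E$.

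We use the following comparison:
\begin{equation}\label{schur}
0\preceq k\preceq\tilde k\quad\Longrightarrow\quad E_{\mathcal E}e^{k(f,f')}\le E_{\mathcal E}e^{\tilde k(f,f')}.
\end{equation}
It follows by expanding the exponential, since the Schur product theorem orders all entrywise powers of the two kernels. Recall also that $d_{TV}\le\frac12\sqrt{\chi^2}$. It suffices to show that the total variation distance between the mixture and $P_0$ tends to zero with $\delta$, uniformly in the problem.

\medskip\noindent\textbf{White noise.}
Take $\mathcal E=\mathcal E_0$. By (D1), $n\ip f{f'}\preceq\Lambda k_1$. The second moment identity of \cite{ISu}, \eqref{schur} and Jensen's inequality give, for $\delta^2\Lambda A\le1$,
\[
1+\chi^2=E_{\mathcal E}e^{\delta^2n\ip f{f'}}\le E_{\mathcal E}e^{\delta^2\Lambda k_1}\le(256A^3)^{\delta^2\Lambda A}.
\]
The right side tends to one as $\delta\to0$.

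\medskip\noindent\textbf{Regression.}
Let $v_j(x)=Eg_j(x_j)^2$ and $v=\sum_jv_j$. Jensen's inequality and (iii) give $n\sum_j\|v_j\|^2\le A\log A$. Applying (D1) to the centered $v_j$ yields
\begin{equation}\label{v}
n\|v\|^2\le n\rho^4+\Lambda n\sum_j\|v_j\|^2\lesssim1 .
\end{equation}
Define the functions
\[
D=\sum_jf_j^2,\qquad O=f^2-D,\qquad S=\sum_{j\ne l}f_j^2f_l^2,\qquad \bar f=f\1\{|f|\le2\kappa\}.
\]
Pointwise, $EO^2=2ES\le2v^2$, by the random signs and the independence of the $g_j$.

We claim that $f^4\le4O^2+8S$ wherever $|f|>2\kappa$. If $D\le f^2/2$, then $O\ge f^2/2$ and the claim follows. Otherwise $D>2\kappa^2$, so $D^2\le\kappa^2D+S\le D^2/2+S$, and $f^4<4D^2\le8S$. The claim gives $(f-\bar f)^2\le O^2+2S$ everywhere.

By \eqref{v} and Markov's inequality, for a large constant $C_0$ the event
\[
\mathcal E=\mathcal E_0\cap\Big\{n\|O\|^2+n\|f-\bar f\|^2+n\Big(\int D\,dQ\Big)^2\le C_0\Big\}
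\]
has probability at least $1/(16A)$. Here we also used $\int D\,dQ\le Z$ and $nEZ^2\le2A$. On $\mathcal E$, Pinsker's inequality gives $d_{TV}(P_{\delta f},P_{\delta\bar f})\le\delta\sqrt{C_0}/2$. We may therefore replace $\delta f$ by $\delta\bar f$ in the mixture.

For $\delta\le1/(2\kappa)$ we have $|\delta^2\bar f\bar f'|\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the new mixture satisfies
\[
1+\chi^2=E_{\mathcal E}\Big(\int e^{\delta^2\bar f\bar f'}dQ\Big)^n\le E_{\mathcal E}e^{\delta^2k},\qquad
k:=n\ip{\bar f}{\bar f'}+n\ip{f^2}{f'^2}.
\]
For any two feature maps $a$ and $b$, one has $\ip{a+b}{a'+b'}\preceq2\ip a{a'}+2\ip b{b'}$. Apply this to $\bar f=f+(\bar f-f)$ and to $f^2=D+O$. Then apply (D1) to $f$ and to the centered version of $D$. We obtain $0\preceq k\preceq2\Lambda(k_1+k_2)+k_3$, where
\[
k_3=2n\ip{f-\bar f}{f'-\bar f'}+2n\ip O{O'}+2n\int D\,dQ\int D'\,dQ .
\]
On $\mathcal E\times\mathcal E$, Cauchy--Schwarz gives $k_3\le2C_0$. It also gives $Ee^{(k_1+k_2)/(2A)}\le A$. By \eqref{schur} and Jensen's inequality, for $4\delta^2\Lambda A\le1$,
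\[
1+\chi^2\le e^{2C_0\delta^2}(256A^3)^{4\delta^2\Lambda A}.
\]
This tends to one as $\delta\to0$.
\end{proof}

\subsubsection{The univariate priors}
\begin{proof}[Proof of Theorem \ref{wnlow}]
Apply Lemma \ref{dual} with $\rho^2=\tau^2/7$. Independently over $j$, let $g_j=0$ with probability $1-\pi_j$, and otherwise let
\begin{equation}\label{uj}
g_j=u_j:=\sqrt{\gamma_j/\nu_j}\sum_{k\le\nu_j}\sigma_{k,j}\phi_{k,j},
\end{equation}
with independent Rademacher signs $\sigma_{k,j}$. By \eqref{prof1}, $\|u_j\|^2=\gamma_j\le6\rho^2$ and $\|u_j\|_{\HH_j}\le r_j$. Together with \eqref{prof2}, this gives condition (i) of Lemma \ref{prior} for $A\ge6$.

Drop the index $j$ and put $x=n\gamma=t(\nu,L)$. If $L\ge\nu$ then $x\le2L$, and otherwise $x\le2\sqrt{\nu L}$. Thus
\begin{equation}\label{xL}
x\wedge(x^2/\nu)\le4L .
\end{equation}
Since $\log\cosh y\le|y|\wedge y^2$, we get $E\cosh(n\ip u{u'}/A)=\cosh(x/(A\nu))^\nu\le e^L$. The product in (ii) is therefore at most $\prod_j\{1+\pi_j^2(e^{L_j}-1)\}\le e^{1/2}$. Lemma \ref{prior} and $\tau\asymp\psi$ finish the proof.
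\end{proof}

\begin{proof}[Proof of Theorem \ref{reglow}]
\textbf{The terms $\psi_\circ$ and $\psi$.}
Use the prior \eqref{uj} with $\rho^2=(\tau^2/7)\wedge n^{-1/2}$. For $\psi_\circ$, which we may assume positive, apply Lemma \ref{dual} to the truncated eigenvalues. In that case $\mu_{\nu_j,j}\ge1/n$ whenever $\pi_j>0$. Conditions (i) and (ii) hold as above, so only (iii) needs checking. Let $A\ge8\kappa^2$, fix $j$ with $\pi_j>0$, and drop the index. By \eqref{rkhs},
\begin{equation}\label{vbar}
\bar v:=Eu^2=\frac\gamma\nu\sum_{k\le\nu}\phi_k^2\le\frac{\kappa^2\gamma}{\nu\mu_\nu}\le\frac{\kappa^2}\nu .
\end{equation}
We claim that
\begin{equation}\label{claim}
E\exp(n\ip{u^2}{u'^2}/A)\le e^L+n\|\bar v\|^2 .
\end{equation}
If $L\ge\nu$, this follows from $n\ip{u^2}{u'^2}\le\kappa^2x\le2\kappa^2L$. If $L<\nu$, then $x\le2\nu$. Given $u'$, the quantity $n\ip{u^2}{u'^2}$ is a quadratic form $\sigma^\top M\sigma$ in the signs of $u$, with
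\[
M\succeq0,\qquad \tr M=n\ip{\bar v}{u'^2}\le\kappa^2x/\nu\le A/4 .
\]
Linearizing the form with an auxiliary Gaussian vector and using $\cosh y\le e^{y^2/2}$ gives
\[
E_\sigma e^{\sigma^\top M\sigma/A}\le\det(I-2M/A)^{-1/2}\le(1-2\tr M/A)^{-1/2}\le1+2\tr M/A .
\]
Averaging over $u'$ proves \eqref{claim}.

By \eqref{claim} and \eqref{prof2}, the product in (iii) is at most $\exp(\frac12+n\sum_j\pi_j^2\|\bar v_j\|^2)$. If $\mu_\nu\ge1/n$, then \eqref{vbar} gives $\bar v\le\kappa^2(1\wedge x/\nu)$. By \eqref{xL}, $n\|\bar v\|^2\le x\|\bar v\|_\infty\le4\kappa^2L$, so these indices contribute at most $2\kappa^2$ to the sum. For $\psi_\circ$ there are no other indices. For $\psi$, condition (F) gives $\|\bar v_j\|\le B\gamma_j$ at the remaining ones, and they contribute at most $B^2n\rho^4\le B^2$. So (iii) holds for a large constant $A$. Hence $n^{-1/4}\wedge\psi_\circ$ is a lower rate, and under (F) so is $n^{-1/4}\wedge\psi$.

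\medskip\noindent\textbf{The term $\omega$.}
Suppose first that $\omega^2<2/n$. By \eqref{small} there is $f\in\F$ with $\sum_j\|f_j\|^2=\omega^2/4$. Pinsker's inequality gives $d_{TV}(P_{\delta f},P_0)\le\delta\sqrt\Lambda$, so $\omega$ is a lower rate.

Otherwise, choose independent $g_j$ satisfying \eqref{omegac} with objective at least $\omega^2/2$. Multiplying the $g_j$ by random factors in $[0,1]$ preserves \eqref{omegac}. We may therefore arrange that $\|g_j\|^2\le1/n$ for all $j$, and that $\rho^2=(\omega^2/2)\wedge n^{-1/2}\ge1/n$. Then (i) holds. Also $n|\ip{g_j}{g_j'}|\le1$ and $n\ip{g_j^2}{g_j'^2}\le\kappa^2$. On $[0,1]$ we have $\cosh y\le1+y^2$ and $e^y\le1+2y$. With \eqref{omegac}, these give (ii) and (iii) for $A=8\kappa^2$.

So $n^{-1/4}\wedge\omega$ is a lower rate in both cases. The larger of two lower rates is a lower rate, which proves the theorem.
\end{proof}

\appendix
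\section{Equivalence of the two forms of the rate}
\begin{proof}[Proof of Lemma \ref{dual}]
\textbf{The bound $\psi\lesssim\tau$.}
Fix $(\pi,r,L)$ feasible in \eqref{psi} and any $V$. Let $\nu$ attain the maximum in $\Gamma_j(r_j,L_j)$. If $L_j\le2\log(\nu/V_j)$, then $\Gamma_j(r_j,L_j)\le2b_j(r_j,V_j)$. Otherwise $\nu<V_je^{L_j/2}$, and
\[
n\Gamma_j(r_j,L_j)\le\sqrt{V_j}\,e^{L_j/4}(\sqrt{L_j}+L_j)\lesssim\sqrt{V_j(e^{L_j}-1)} .
\]
By Cauchy--Schwarz,
\[
\sum_j\pi_j\Gamma_j(r_j,L_j)\lesssim\sum_j\pi_jb_j(r_j,V_j)+\frac1n\Big(\sum_jV_j\Big)^{1/2}.
\]
Retain each $j$ with probability $\pi_j$ and apply packing to the retained costs. The expected number of groups is at most three. Hence $\sum_j\pi_jb_j(r_j,V_j)\le3\sup_{\tilde r\in\RR}\sum_jb_j(\tilde r_j,V_j)$, and $\psi\lesssim\tau$ follows.

\medskip\noindent\textbf{The construction.}
Put $\lambda=2\rho^2$, so that $3\lambda<\tau^2$. Call $V>0$ \emph{insufficient for $j$} if some $r\in[0,1]$ satisfies
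\begin{equation}\label{insuff}
b_j(r,V)\wedge3\lambda>\lambda c_j(r)+\frac V{n^2\lambda}.
\end{equation}
Since $b_j$ is nonincreasing in $V$, the insufficient values form a bounded interval starting at zero. Let $V_j^*$ be its right endpoint, or zero if it is empty.

Suppose that $\sum_jV_j^*<n^2\lambda^2$, and choose $V_j>V_j^*$ with $\sum_jV_j=n^2\lambda^2$. For each $r\in\RR$, the failure of \eqref{insuff} gives $\sum_j(b_j(r_j,V_j)\wedge3\lambda)\le2\lambda$. None of these truncations can be active, so $\tau^2\le3\lambda$, a contradiction.

We can therefore choose $0\le V_j\le V_j^*/2$ with $\sum_jV_j=n^2\lambda^2/2$. If $V_j=0$, set $\pi_j=r_j=L_j=\gamma_j=0$ and $\nu_j=1$. Otherwise take $r_j$ satisfying \eqref{insuff} at $V_j$, let $\nu_j$ attain the maximum in $b_j(r_j,V_j)$, and put
\[
\gamma_j=b_j(r_j,V_j)\wedge3\lambda,\qquad \pi_j=\frac{V_j}{n^2\lambda\gamma_j}.
\]
Define $L_j$ by $t(\nu_j,L_j)=n\gamma_j$. Then $0<L_j\le\log(\nu_j/V_j)$.

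By \eqref{insuff}, $\pi_j\le1$ and $c_j(r_j)\le\gamma_j/\lambda$. Since $\sum_j\pi_j\gamma_j=\lambda/2=\rho^2$, this proves \eqref{prof1} and the first half of \eqref{prof2}. Finally, $n^2\gamma_j^2\ge\nu_jL_j$ and $e^{L_j}-1\le L_je^{L_j}\le L_j\nu_j/V_j$, so
\[
\pi_j^2(e^{L_j}-1)\le\frac{V_j^2}{n^2\lambda^2\nu_jL_j}\cdot\frac{L_j\nu_j}{V_j}=\frac{V_j}{n^2\lambda^2}.
\]
These bounds sum to $1/2$. Since $\gamma_j\le\Gamma_j(r_j,L_j)$, we also get $\psi^2\ge\rho^2$. Letting $\rho^2\uparrow\tau^2/6$ gives $\psi^2\ge\tau^2/6$.
\end{proof}

\section{Calculations for Section \ref{sec:cases}}\label{app:cases}
Write $\ell_k=\log(1+p/k^2)$.

\medskip\noindent\textbf{Formula \eqref{common}.}
For the lower bound, take $\pi_j=k/p$ and $L_j=\ell_k$ in \eqref{psi}. For the upper bound, the construction in Lemma \ref{dual} can be made independent of $j$. Put $k_0=p\pi=\rho^2/\gamma\ge1/6$ and $k=\lceil k_0\rceil\le6k_0$. Then $kc(r)\le1$, because either $k=1$ or $k\le2k_0$. Also $e^L-1\le p/(2k_0^2)\le18p/k^2$, so $L\le18\ell_k$. Hence $\rho^2=k_0\gamma\le18k\,\Gamma(r,\ell_k)$.

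For exact sparsity it remains to compare $k\le s$ with $s$. The function $k^2\ell_k$ is increasing, and
\[
k\ell_k\le2k\log(1+\sqrt p/k)\le2s\log(1+\sqrt p/s)\lesssim s(\sqrt{\ell_s}+\ell_s).
\]
Thus $k\,t(\nu,\ell_k)\lesssim s\,t(\nu,\ell_s)$ for every $\nu$, and \eqref{common} reduces to \eqref{KG}.

\medskip\noindent\textbf{Formula \eqref{soft}.}
Taking $r=k^{-1/q}$ in \eqref{common} and maximizing over $\nu$ shows that $\psi^2\asymp\sup_{1\le k\le p}H(k)$, where $k$ may be taken real and
\[
H(k)=k^{1-2/q}\wedge\big(H_1(k)+H_2(k)\big),\qquad H_1(k)=\frac{k\ell_k}n,\qquad H_2(k)=k^{1-2(1-\beta)/q}\Big(\frac{\sqrt{\ell_k}}n\Big)^\beta .
\]
Let $k_*=\sqrt p$ if $p\le n^q$, and $k_*=(n/\log(ep/n^q))^{q/2}$ otherwise. In both cases $1\le k_*\le\sqrt p$. In the first case $\ell_{k_*}\asymp1$, and in the second $\ell_{k_*}\asymp\log(ep/n^q)$. Substitution shows that $H(k_*)$ and $H_1(k_*)+H_2(k_*)$ both have the order of the second term of \eqref{soft}. Also $H(1)\gtrsim H_2(1)$, and $H_2(1)$ has the order of the first term. This gives the lower bound.

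For $k\ge k_*$ and $p>n^q$, use $H(k)\le k_*^{1-2/q}$. For $k\ge k_*$ and $p\le n^q$, use $\ell_k\asymp p/k^2$, which makes $H_1$ and $H_2$ decreasing up to constants. For $k\le k_*$ we have $\ell_k\asymp\log(ep/k^2)$. On this range, $k^a\ell_k^b$ with $b>0$ is decreasing if $a\le0$, and increasing up to constants if $a>0$. So $H(k)\lesssim H_1(k_*)+H_2(k_*)+H_2(1)$ for all $k$.

\medskip\noindent\textbf{Formula \eqref{ranks}.}
Put $y_j=\min(x,x^2/m_j)$ and $V_j=m_je^{-y_j}$. Then $\sum_jV_j=s^2x^2$ and $x\le t(m_j,y_j)\le2x$. Hence $b_j(r,V_j)\le2x/n$ and $\tau^2\le3sx/n$.

For the lower bound take $r_j=1$. If $V_j\le sx^2$, let $\pi_j=V_j/(sx^2)$ and $L_j=y_j$. Otherwise let $\pi_j=1$ and $L_j=\log(1+V_j/(sx)^2)\ge V_j/(2s^2x^2)$. Using $m_jy_j\le x^2$, $m_j\ge V_j$ and $sx\le n$, we find in both cases that
\[
\pi_j\le\frac{V_j}{sx^2},\qquad \pi_j^2(e^{L_j}-1)\le\frac{V_j}{s^2x^2},\qquad \pi_j\Gamma_j(1,L_j)\ge\frac{V_j}{\sqrt2\,nsx}.
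\]
Summing over $j$ gives $\psi^2\ge sx/(\sqrt2\,n)$.

\section{The design conditions}
\begin{proof}[Proof of Proposition \ref{design}]
For product measures, (D1) and (D3) hold with $\Lambda=1$ by expanding the powers. In the Gaussian case we regard $g_j$ as a function of $\zeta_j$.

\medskip\noindent\textbf{(D1).}
The argument is as in \cite{GZ}. The Hermite expansion gives $\|g\|^2=\sum_{k\ge1}\theta_k^\top\Sigma^{\circ k}\theta_k$, where $\theta_k$ collects the $k$th Hermite coefficients of the $g_j$ and $\Sigma^{\circ k}$ is the entrywise power. The Schur product theorem gives $aI\preceq\Sigma^{\circ k}\preceq bI$.

\medskip\noindent\textbf{(D2).}
Theorem 1(i) of \cite{CDP} states that $\Sigma\preceq bI$ implies
\[
E\prod_jh_j(\zeta_j)\le\prod_j\big(Eh_j(\zeta_j)^b\big)^{1/b}
\]
for nonnegative measurable $h_j$. The same inequality holds for product measures with $b=1$. Let $\sigma^2=\sum_j\|g_j\|^2$, and suppose $\|g_j\|_\infty\le1\le y$. Bennett's bound on each factor gives, for $u>0$,
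\[
Ee^{\pm ug}\le\exp\{\sigma^2(e^{buy}-1)/(by^2)\}.
\]
For $z\ge3b$, choose $y=z/(3b)$ and $e^{buy}=1+y^2/\sigma^2$. This yields $Q\{|g|>z\}\le2e(3b\sigma/z)^6$. Integrating the tail and using (D1) proves (D2).

\medskip\noindent\textbf{(D3).}
Write $\zeta=U+\sqrt a\,\xi$ and $\tilde\zeta=U+\sqrt a\,\xi'$, where $U\sim N(0,\Sigma-aI)$ and $\xi,\xi'\sim N(0,I)$ are independent. Given $U$, the differences $\delta_j=g_j(\zeta_j)-g_j(\tilde\zeta_j)$ are independent and symmetric. Therefore
\[
\sum_jE\delta_j^4\le E\Big(\sum_j\delta_j\Big)^4\le16\|g\|_4^4 .
\]
The correlation of $\zeta_j$ and $\tilde\zeta_j$ is $1-a$. The Hermite expansion thus gives $2a\Var h(\zeta_j)\le E(h(\zeta_j)-h(\tilde\zeta_j))^2$ for square integrable $h$. Apply this to $h=g_j^2$ and to $h=g_j$, and use Cauchy--Schwarz:
\[
2a\|g_j\|_4^4=2a\Var(g_j^2)+2a\|g_j\|^4\le(4+1)\,(E\delta_j^4)^{1/2}\|g_j\|_4^2 .
\]
Hence $\sum_j\|g_j\|_4^4\le100a^{-2}\|g\|_4^4$.
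\end{proof}

\end{document}
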